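\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathcal J}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\M}{\mathsf M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-minimality of the higher Hopf maps]
{Non-minimality of the higher Hopf maps and the optimal topological bound in the strongly coupled Faddeev--Skyrme model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
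We show that the Hopf maps $\Sp^7\to\Sp^4$ and $\Sp^{15}\to\Sp^8$ are homotopic to smooth maps whose Jacobian is smaller at every point, by the factors $16/21$ and $256/969$. Hence, unlike the Hopf map $\Sp^3\to\Sp^2$, they minimize neither the Faddeev--Skyrme energy at large coupling nor the volume dilation. In every Hopf dimension we also characterize the best constant in the bound for the Hopf invariant by the $L^q$-norm of the Jacobian, $q<\infty$, through a variational problem for closed forms.
\end{abstract}

\maketitle

\section{Introduction}

In the Faddeev--Skyrme model \cite{Fad}, knotted solitons are described by maps from three-dimensional space to $\Sp^2$, and their topological charge is the Hopf invariant. This invariant exists for maps $\Sp^{2n-1}\to\Sp^n$ whenever $n\ge2$ is even. If $\omega$ is the volume form of $\Sp^n$, \emph{normalized to have integral one}, it is given by Whitehead's formula \cite{Whi}
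\begin{equation}\label{eq:Q}
Q(u):=\int_{\Sp^{2n-1}}\beta\wedge d\beta\in\Z\,,\qquad d\beta=u^*\omega\,.
\end{equation}
Lin and Yang \cite{LY} extended the model to all these dimensions, see also \cite{HLY}. On a round sphere of radius $\rho$, after rescaling and up to the choice of units, the energy is
\begin{equation}\label{eq:FS}
\FS_\rho(u):=\int_{\Sp^{2n-1}}|du|^{2n-2}+\frac1{\rho^2}\int_{\Sp^{2n-1}}|u^*\omega|^2\,,\qquad u\colon\Sp^{2n-1}\to\Sp^n\,.
\end{equation}
Its strong coupling limit $\rho\to0$ is the case $q=2$ of the Jacobian energies
\begin{equation}\label{eq:J}
\J_q(u):=\int_{\Sp^{2n-1}}|u^*\omega|^q\,,\qquad 1\le q<\infty\,.
\end{equation}
Two other exponents are of interest. For $q=2-1/n$ the energy is conformally invariant, and for $n=2$ it is the one of Aratyn, Ferreira and Zimerman \cite{AFZ}. For $q=\infty$ one obtains $\sup|u^*\omega|$, a multiple of the \emph{$n$-dilation} of $u$, which Gromov showed to control the Hopf invariant, cf.\ \cite{Gro,Guth}.

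The model examples of unit charge are the three Hopf maps
\begin{equation}\label{eq:h}
h\colon\Sp^{2n-1}\to\Sp^n\,,\qquad h(z_1,z_2):=(2z_1\bar z_2,\,|z_1|^2-|z_2|^2)\,,\qquad n\in\{2,4,8\}\,,
\end{equation}
where $z_1,z_2$ are complex numbers, quaternions or octonions. Are they the ground states of their homotopy classes?

For $n=2$ the answer is by now well understood. The Hopf map minimizes $\J_2$ \cite{Riv,SS11}, and hence also the $2$-dilation. Its stability for \eqref{eq:FS} was analyzed in \cite{Iso,SS07,Ward}, and Guerra, Lamy and Zemas \cite{GLZ} proved that it is the global minimizer at large coupling. Wang and Zhang \cite{WZ} then established a sharp curl--Sobolev inequality. It shows that $h$ minimizes $\J_{3/2}$, and thereby confirms Rivi\`ere's conjecture \cite{Riv} that $h$ minimizes $\int|du|^3$.

The inequality of \cite{WZ} holds on $\Sp^{2n-1}$ for all even $n$. Zhang \cite{Zha} used it to obtain minimality results for the fibrations $\Sp^{2k+1}\to\mathbb{CP}^k$, for which instability results are also known \cite{Slo,Zha}. For maps to spheres, Detaille, Grzela and Mazowiecka \cite{DGM} used it to show that $\int_{\Sp^7}|du|^7$ has a minimizer of unit charge, which they expect to be $h$. However, for $n=4,8$ the resulting lower bounds on \eqref{eq:J} are not attained by $h$. As far as we know, it has remained open whether this reflects a loss in the bounds or a failure of minimality, and what the best bound for maps is. The one global optimality property of these two maps that we are aware of is that they minimize the Lipschitz constant in their homotopy classes \cite{DGS}.

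Our first result is that minimality fails, for all exponents at once and by a wide margin.

\begin{theorem}\label{thm:main}
Let $n\in\{4,8\}$, and set $\kappa_4:=16/21$, $\kappa_8:=256/969$. There is a smooth map $u\colon\Sp^{2n-1}\to\Sp^n$, homotopic to $h$, such that
\begin{equation}\label{eq:main}
|u^*\omega|\le\kappa_n\,|h^*\omega|\qquad\text{at every point of }\Sp^{2n-1}\,.
\end{equation}
In particular, in its homotopy class $h$ does not minimize $\J_q$ for any $q$, it does not minimize the $n$-dilation, and it does not minimize $\FS_\rho$ if $\rho$ is small enough.
\end{theorem}

Our second result identifies the optimal topological bound. For a closed $n$-form $\alpha=d\beta$ define $Q(\alpha)$ by the integral in \eqref{eq:Q}. Let $\M(\alpha)\ge|\alpha|$ be the pointwise \emph{mass norm} of $\alpha$, recalled in \eqref{eq:mass}. For $\mathfrak a\in\pi_{2n-1}(\Sp^n)$ we set
\[
I_q(\mathfrak a):=\inf\big\{\J_q(u)\colon u\in\mathfrak a\big\}\,,\qquad
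\Lambda_q:=\inf\Big\{\int_{\Sp^{2n-1}}\M(\alpha)^q\colon d\alpha=0\,,\ Q(\alpha)=1\Big\}\,,
\]
where maps and forms are smooth. By \cite{WZ}, $\Lambda_q>0$ for $q\ge2-1/n$.

\begin{theorem}\label{thm:relax}
Let $n\ge2$ be even and $1\le q<\infty$. Then
\begin{equation}\label{eq:relax}
I_q(\mathfrak a)\ge\Lambda_q\,|Q(\mathfrak a)|^{q/2}\quad\text{for all }\mathfrak a\,,\qquad\text{and}\qquad
\lim_{|Q(\mathfrak a)|\to\infty}\frac{I_q(\mathfrak a)}{|Q(\mathfrak a)|^{q/2}}=\Lambda_q\,.
\end{equation}
Moreover, if $n\ge4$, then
\begin{equation}\label{eq:two-sided}
n<\Lambda_2\le\frac{2\pi}{\sin\frac{\pi}{n-1}}<2n\,.
\end{equation}
\end{theorem}

The known bound at $q=2$, which follows from \cite{WZ} or from the spectrum of the curl operator, is $\J_2\ge n|Q|$. By \eqref{eq:two-sided}, its constant is not optimal for maps when $n\ge4$, but it is off by less than a factor $2$ in every dimension. We will see that the upper bound in \eqref{eq:two-sided} already holds in the class of $h$, so that the picture for the strongly coupled model is
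\begin{equation}\label{eq:table}
\begin{array}{lll}
n=2:\qquad & I_2([h])=2\,,\qquad & \J_2(h)=2\,,\\[2pt]
n=4:\qquad & 4<I_2([h])<7.26\,,\qquad & \J_2(h)=12\,,\\[2pt]
n=8:\qquad & 8<I_2([h])<14.49\,,\qquad & \J_2(h)=280\,.
\end{array}
\end{equation}
We do not determine the numerical values of $\Lambda_q$ or $I_q([h])$ for $n\ge4$.

It is instructive to compare Theorem \ref{thm:main} with the expectation of \cite{DGM} mentioned above. The theorem does not contradict it, and we leave that question open. It does rule out the method of \cite{Riv,WZ}, in which $|du|^n$ is bounded from below by a multiple of $|u^*\omega|$. For $n=4,8$, this reduction cannot prove that $h$ minimizes $\int|du|^p$, however large $p$ is.

The three-dimensional results rest on an idea of Rivi\`ere \cite{Riv}, related to Arnold's helicity bound \cite{Arn}: one relaxes the problem by replacing $u^*\omega$ with an arbitrary closed form. Two facts make this efficient for $n=2$:
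\begin{itemize}
\item[(a)] every $2$-covector in $\R^3$ is simple, as the values of $u^*\omega$ are;
\item[(b)] $h^*\omega$ is a first eigenform of the curl operator.
\end{itemize}
Both fail for $n\ge4$. Our proofs use the following facts instead:
\begin{itemize}
\item[(a')] any two simple $n$-covectors in $\R^{2n-1}$ have a common factor;
\item[(b')] a Hopf fiber in the product $\Sp^{n-1}_{\cos t}\times\Sp^{n-1}_{\sin t}$ is homologous to the sum of the two factors, and for $n\ge4$ this sum has smaller volume, as $\cos^{n-1}t+\sin^{n-1}t<1$.
\end{itemize}
By (a'), simple forms can be mixed by lamination in the sense of Tartar \cite{Tar}, and the cost of the mixture is its mass. To pass from forms to maps we use quantitative obstruction theory, in the spirit of Manin's shadowing principle \cite{Man}. That principle loses a multiplicative constant, and we confine the loss to a set of small measure. The gain in (b') is at first only a gain on average. We make it pointwise by stacking rotated copies of a single map in thin layers of variable thickness.

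\smallskip
{\bf Plan of the paper:} Section \ref{sec:prelim} fixes notation and records a spectral estimate and two elementary integrals. In Section \ref{sec:competitors} we prove Theorem \ref{thm:main}, and we show that the higher Hopf maps are even linearly unstable. Section \ref{sec:relaxed} is about approximating closed forms by pull-backs, its main result being Proposition \ref{prop:quant}. Theorem \ref{thm:relax} is deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$ is even, $m:=n-1$ and $N:=2n-1$. We write $\sigma$ for the volume of $\Sp^m$, and $\varpi$ for its volume form normalized to have integral one.

\subsection{Simple forms and the mass norm}

An $n$-covector on a Euclidean space is \emph{simple} if it is a wedge product of $1$-covectors. The mass of an $n$-covector $\alpha$ is
\begin{equation}\label{eq:mass}
\M(\alpha):=\min\Big\{\sum_{i=1}^r|\xi_i|\colon r\in\N\,,\ \alpha=\sum_{i=1}^r\xi_i\,,\ \xi_i\text{ simple}\Big\}\,,
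\end{equation}
cf.\ \cite[1.8.1]{Fed}. This is a norm, and $\alpha$ is a convex combination of finitely many simple covectors of length $\M(\alpha)$. By the triangle inequality and its equality case,
\begin{equation}\label{eq:mass-eq}
\M(\alpha)\ge|\alpha|\,,\quad\text{with equality if and only if $\alpha$ is simple.}
\end{equation}
In particular $\M(u^*\omega)=|u^*\omega|$.

A Lipschitz map $\Sp^N\to\Sp^n$ is a limit of smooth maps, uniformly and in $W^{1,p}$ for all $p<\infty$. Hence \eqref{eq:Q} holds for Lipschitz maps, and they may be used to estimate $I_q$ from above. For an integer $D\ge1$, consider the Lipschitz self-map of $\Sp^n\subset\C\times\R^{n-1}$ given by
\[
\psi_D(re^{i\theta},x'):=(re^{iD\theta},x')\,.
\]
It has degree $D$. We fix a base point $o\in\Sp^n\cap\{r=0\}$, so that $\psi_D(o)=o$. For every Lipschitz map $u$ into $\Sp^n$,
\begin{equation}\label{eq:psi}
(\psi_D\circ u)^*\omega=D\,u^*\omega\qquad\text{a.e.}
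\end{equation}
Indeed, this is the chain rule away from $u^{-1}(\{r=0\})$, and on that set both sides vanish a.e. In particular $Q(\psi_D\circ u)=D^2Q(u)$.

\subsection{The spectrum of the curl operator}

Since $m$ is odd, Stokes' theorem gives
\begin{equation}\label{eq:sym}
\int_{\Sp^N}\beta_1\wedge d\beta_2=\int_{\Sp^N}\beta_2\wedge d\beta_1
\end{equation}
for $m$-forms $\beta_1,\beta_2$. Thus $d*$ is symmetric on closed $n$-forms. Its square is the Hodge Laplacian, whose eigenvalues on such forms are $(n+j)^2$, $j=0,1,2,\dots$, see \cite{IT}. A closed $n$-form $\alpha\in L^2$ is therefore an orthogonal sum of smooth forms $\alpha_\lambda$ with $d*\alpha_\lambda=\lambda\alpha_\lambda$, where $\lambda=\pm n,\pm(n+1),\dots$ and each eigenspace is finite-dimensional. As $\lambda^{-1}{*}\alpha_\lambda$ is a primitive of $\alpha_\lambda$,
\begin{equation}\label{eq:Qspec}
Q(\alpha)=\sum_\lambda\lambda^{-1}\int_{\Sp^N}|\alpha_\lambda|^2\,.
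\end{equation}
We record two consequences. For $n=2$, the second one is contained in \cite[Section 4]{GLZ}.

\begin{lemma}\label{lem:spec}
On the space of closed $n$-forms in $L^2(\Sp^N)$:
\begin{itemize}
\item[(i)] $Q$ is sequentially continuous for the weak topology;
\item[(ii)] if $P$ is the orthogonal projection onto the eigenspace with $\lambda=n$, then
\[
\int_{\Sp^N}|\alpha|^2-nQ(\alpha)\ge\frac1{n+1}\int_{\Sp^N}|\alpha-P\alpha|^2\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:Qspec}, $Q$ is the quadratic form of a compact operator, which gives (i). For (ii), note that $1-n/\lambda\ge1/(n+1)$ for every eigenvalue $\lambda\ne n$.
\end{proof}

\subsection{The Hopf maps in toroidal coordinates}

Let $\T:=\Sp^m\times\Sp^m$. We write the points of $\Sp^N$ as
\[
(y_1\cos t,\,y_2\sin t)\,,\qquad t\in[0,\pi/2]\,,\quad y=(y_1,y_2)\in\T\,.
\]
The round metric is $dt^2+\cos^2t\,|dy_1|^2+\sin^2t\,|dy_2|^2$, and $|\cdot|_t$ denotes the induced norm on forms on $\{t\}\times\T$. We set
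\begin{equation}\label{eq:b}
b:=\int_0^{\pi/2}(\sin t\cos t)^m\,dt\,,\qquad w(t):=\frac{(\sin t\cos t)^m}{b}\,,\qquad
\varphi(t):=\frac1{\cos^mt}+\frac1{\sin^mt}\,.
\end{equation}
Then $b=1/2,\ 1/12,\ 1/280$ for $n=2,4,8$, and $|\Sp^N|=b\sigma^2$, $|\Sp^n|=2^nb\sigma$. The target is parametrized by $\Psi\colon[0,\pi/2]\times\Sp^m\to\Sp^n$, where
\begin{equation}\label{eq:Psi}
\Psi(\tau,z):=(z\sin2\tau,\,\cos2\tau)\,,\qquad\Psi^*\omega=\pm\,w(\tau)\,d\tau\wedge\varpi\,.
\end{equation}
For $n\in\{2,4,8\}$, formula \eqref{eq:h} becomes
\[
h=\Psi(t,\mu(y))\,,\qquad\mu(y):=y_1\bar y_2\,.
\]
It is classical \cite{GWZ} that the fibers of $h$ are great $m$-spheres and that $h/2$ is a Riemannian submersion onto the sphere of radius $1/2$. Hence
\begin{equation}\label{eq:hvalues}
|h^*\omega|=\frac{2^n}{|\Sp^n|}=\frac1{b\sigma}\,,\qquad\J_2(h)=\frac1b\,.
\end{equation}

Let $\mathcal V$ be the set of functions $v\in C_c^\infty((0,\pi/2))$ with $v\ge0$ and $\int v=1$. The constants in our theorems come from the next lemma.

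\begin{lemma}\label{lem:1d}
The following hold:
\begin{itemize}
\item[(i)] If $n\in\{4,8\}$, there is $v\in\mathcal V$ with $\max v\varphi<\kappa_n/b$.
\item[(ii)] If $n\ge4$, then
$\displaystyle\inf_{v\in\mathcal V}\int_0^{\pi/2}v^2\varphi^2(\sin t\cos t)^m\,dt\le\frac{2\pi}{\sin(\pi/m)}<2n$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $s:=\sin t$, $c:=\cos t$, and let $B$ be Euler's Beta function.

(i) We have
\[
\int_0^{\pi/2}\varphi\,(sc)^{2m}=2\int_0^{\pi/2}s^{2m}c^m=B\Big(m+\frac12,\frac{m+1}2\Big)\,.
\]
This equals $4/63$ for $m=3$ and $96/(15\cdot17\cdot19\cdot21)$ for $m=7$, that is, $\kappa_nb$ in both cases. Since $\varphi\,(sc)^m$ is not constant, the Cauchy--Schwarz inequality gives $b^2<\kappa_nb\int\varphi^{-1}$. Choose $\zeta\in C_c^\infty((0,\pi/2);[0,1])$ with $\int\zeta\varphi^{-1}>b/\kappa_n$, and take $v:=\zeta\varphi^{-1}/\int\zeta\varphi^{-1}$.

(ii) The function $V:=s^m/(s^m+c^m)$ increases from $0$ to $1$, and
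\[
V'=\frac{m(sc)^{m-1}}{(s^m+c^m)^2}\,,\qquad V'\varphi^2(sc)^m=m(\tan t+\cot t)\,,\qquad\tan t=\Big(\frac V{1-V}\Big)^{1/m}\,.
\]
Therefore
\[
\int_0^{\pi/2}(V')^2\varphi^2(sc)^m=2m\,B\Big(1+\frac1m,1-\frac1m\Big)=\frac{2\pi}{\sin(\pi/m)}\,.
\]
Cutting off $V'$ near the endpoints and renormalizing gives the first inequality. The second follows from $\sin x>x-x^3/6$, because $\pi^2(m+1)<6m^2$ for $m\ge3$.
\end{proof}

\section{Competitors for the higher Hopf maps}\label{sec:competitors}

In this section $n\in\{4,8\}$. Theorem \ref{thm:main} will be a consequence of the following construction.

\begin{proposition}\label{prop:layers}
For every $v\in\mathcal V$ and $\eta>0$ there is a smooth map $u\colon\Sp^N\to\Sp^n$, homotopic to $h$, such that
\begin{equation}\label{eq:layers}
|u^*\omega|\le\sigma^{-1}v(t)\varphi(t)+\eta\qquad\text{on }\Sp^N\,.
\end{equation}
\end{proposition}

We first deform the multiplication $\mu$, so that its fibers approach the union of the two factors of $\T$. This concentrates the Jacobian, which we then spread out by averaging over rotations.

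\begin{lemma}\label{lem:average}
Let $K\subset(0,\pi/2)$ be compact and $\delta>0$. There are a smooth family of maps $g_r\colon\T\to\Sp^m$ and a smooth function $\chi(r)\ge0$, both $1$-periodic in $r\in\R$, such that $g_0=\mu$, $\int_0^1\chi=1$ and
\begin{equation}\label{eq:average}
\int_0^1\chi(r)\,|g_r^*\varpi|_t(y)\,dr\le\sigma^{-1}\varphi(t)+\delta\qquad\text{for all }(t,y)\in K\times\T\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $B\subset\Sp^m$ be a closed geodesic ball of small radius $\lambda$. Take a smooth map $c\colon\Sp^m\to\Sp^m$ of degree one, with Jacobian $Jc\ge0$, which equals $1$ outside $B$ and satisfies $|dc|\le C/\lambda$. A rotationally symmetric map with monotone profile will do. Then
\[
f(y):=\mu(c(y_1),c(y_2))
\]
is homotopic to $\mu$. Where $y_2\notin B$ we have $f=c(y_1)$, and where $y_1\notin B$ we have $f=\overline{c(y_2)}$. Consequently,
\[
|f^*\varpi|_t\le\frac1\sigma\Big(\frac{Jc(y_1)}{\cos^mt}+\frac{Jc(y_2)}{\sin^mt}\Big)\qquad\text{on }\T\setminus(B\times B)\,.
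\]
The set $B\times B$ has measure $O(\lambda^{2m})$, and on it $|f^*\varpi|_t\le C_K\lambda^{-m}$ for $t\in K$. Since $Jc$ has mean value one, we can fix $\lambda$ so small that the mean value of $|f^*\varpi|_t$ over $\T$ is at most $\sigma^{-1}\varphi(t)+\delta/2$ for all $t\in K$.

The group $\mathrm{SO}(n)\times\mathrm{SO}(n)$ acts transitively on $\T$, and its elements $R$ satisfy
\[
|(f\circ R)^*\varpi|_t(y)=|f^*\varpi|_t(Ry)\,.
\]
For every $y$, the Haar average of this quantity over $R$ is the above mean value. The quantity is uniformly continuous in $(R,t,y)$, so Riemann sums provide $R_1,\dots,R_l$ and weights $\theta_i>0$ with $\sum\theta_i=1$ such that
\[
\sum_{i=1}^l\theta_i\,|(f\circ R_i)^*\varpi|_t(y)\le\sigma^{-1}\varphi(t)+\delta\qquad\text{on }K\times\T\,.
\]
As the group is connected, each $f\circ R_i$ is homotopic to $\mu$. Concatenating smooth homotopies, we obtain a smooth $1$-periodic family with $g_0=\mu$ and $g_r=f\circ R_i$ for $r\in I_i$, where $I_1,\dots,I_l\subset(0,1)$ are disjoint open intervals. It remains to choose $\chi$ supported, modulo $\Z$, in $\bigcup I_i$, with $\int_{I_i}\chi=\theta_i$.
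\end{proof}

In the next proof, $r$ runs through many periods as $t$ increases. Above each $y\in\T$, the thickness given to the map $g_r$ is essentially proportional to its Jacobian at $y$.

\begin{proof}[Proof of Proposition \ref{prop:layers}]
Let $K\subset(0,\pi/2)$ be a compact interval whose interior contains the support of $v$. Let $\delta>0$, and take $g_r$ and $\chi$ from Lemma \ref{lem:average}.

\smallskip
\emph{Step 1: Definition of $u$.} Define $T\colon[0,\pi/2]\to[0,\pi/2]$ by
\[
\int_0^{T(t)}(w+\delta)=\Big(1+\frac{\pi\delta}2\Big)\int_0^tv\,.
\]
This function is smooth and nondecreasing. It equals $0$ to the left of the support of $v$ and $\pi/2$ to its right, and
\begin{equation}\label{eq:T}
w(T)\,T'\le(1+2\delta)\,v\,.
\end{equation}
Choose a smooth function $j>0$ on $\R\times K\times\T$, $1$-periodic in $r$, with
\begin{equation}\label{eq:j}
\chi(r)\,|g_r^*\varpi|_t(y)\le j(r,t,y)\le\chi(r)\,|g_r^*\varpi|_t(y)+\delta\,,
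\end{equation}
and set
\[
\bar\jmath(t,y):=\int_0^1j(r,t,y)\,dr\,,\qquad\Theta(r,t,y):=\frac1{\bar\jmath(t,y)}\int_0^rj(r',t,y)\,dr'\,,\qquad X(r):=\int_0^r\chi\,.
\]
By \eqref{eq:average},
\begin{equation}\label{eq:jbar}
\bar\jmath\le\sigma^{-1}\varphi+2\delta\,.
\end{equation}
Moreover $\partial_r\Theta=j/\bar\jmath>0$, the function $\Theta-r$ is $1$-periodic in $r$, and $\Theta=X=r$ for $r\in\Z$.

Let $k\in\N$ and $\eps:=\pi/(2k)$. By the implicit function theorem, the equation
\begin{equation}\label{eq:r}
\eps\,\Theta(r,t,y)=T(t)
\end{equation}
defines a smooth function $r=r(t,y)\in[0,k]$ on $K\times\T$. It equals $0$ near the left endpoint of $K$ and $k$ near the right one, and we extend it to $\Sp^N$ by these constants. We define
\[
\tau:=\eps X(r)\in[0,\pi/2]\,,\qquad u:=\Psi\big(\tau,g_r(y)\big)\,.
\]
Near $\{t=0\}$ we have $\tau=0$, and near $\{t=\pi/2\}$ we have $\tau=\pi/2$. So $u$ is constant near each of these sets, and it is smooth on $\Sp^N$.

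The maps $\Psi\big(s\tau+(1-s)t,\,g_{sr}(y)\big)$, $s\in[0,1]$, form a homotopy from $h$ to $u$. This homotopy is continuous at $t=0$ and $t=\pi/2$, since there the first argument of $\Psi$ tends uniformly to $0$ and $\pi/2$, respectively.

\smallskip
\emph{Step 2: The Jacobian of $u$.} In this step $C$ may depend on $v$ and $\delta$, but not on $k$. By \eqref{eq:Psi},
\begin{equation}\label{eq:pullback}
u^*\omega=\pm\,w(\tau)\,\chi(r)\;\eps\,dr\wedge g_r^*\varpi\qquad\text{on }K\times\T\,.
\end{equation}
Here $g_r^*\varpi$ is the pull-back at fixed $r$. The terms involving $\partial_rg_r$ do not appear, because they contain a second factor $dr$. Differentiating \eqref{eq:r}, we find
\[
\eps\,dr=\frac{\bar\jmath}{j}\,\big(T'\,dt-\eps\,d_{(t,y)}\Theta\big)\,,
\]
and $|d_{(t,y)}\Theta|\le C$ by periodicity in $r$. Inserting this into \eqref{eq:pullback} and using the first inequality in \eqref{eq:j}, we obtain
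\[
|u^*\omega|\le w(\tau)\,\bar\jmath\,(T'+C\eps)\,.
\]
Both $X(r)$ and $\Theta(r,t,y)$ lie between $\lfloor r\rfloor$ and $\lfloor r\rfloor+1$, so $|\tau-T|\le\eps$. Together with \eqref{eq:T} and \eqref{eq:jbar}, this gives
\[
|u^*\omega|\le(1+2\delta)\,v\,(\sigma^{-1}\varphi+2\delta)+C\eps\qquad\text{on }K\times\T\,.
\]
Elsewhere $u^*\omega=0$. Choosing first $\delta$ small and then $k$ large, we obtain \eqref{eq:layers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $v$ from Lemma \ref{lem:1d}(i). For small $\eta$, the map of Proposition \ref{prop:layers} satisfies $|u^*\omega|\le\kappa_n/(b\sigma)$, which is \eqref{eq:main} by \eqref{eq:hvalues}. The assertions on $\J_q$ and on the $n$-dilation follow at once. Finally, for this fixed smooth map,
\[
\FS_\rho(u)-\FS_\rho(h)\le\int_{\Sp^N}|du|^{2n-2}-\frac{1-\kappa_n^2}{b\rho^2}\,,
\]
which is negative for small $\rho$.
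\end{proof}

Squaring and integrating \eqref{eq:layers}, and using Lemma \ref{lem:1d}(ii), we also get
\begin{equation}\label{eq:I2h}
I_2([h])\le\frac{2\pi}{\sin(\pi/m)}\,,
\end{equation}
which gives the upper bounds in \eqref{eq:table}.

The same mechanism is visible at the infinitesimal level. The next result is not needed in the sequel.

\begin{proposition}\label{prop:unstable}
For every $q\ge1$ there is a smooth variation $(u_s)$ of $u_0=h$ such that $\frac{d^2}{ds^2}\big|_{s=0}\J_q(u_s)<0$. In particular, $h$ is unstable for $\FS_\rho$ if $\rho$ is small enough.
\end{proposition}

\begin{proof}
Let $Z$ be a divergence-free vector field with flow $\Phi_s$, and let $u_s:=h\circ\Phi_s^{-1}$. The form $h^*\omega$ is a constant multiple of the contraction of the volume form with the unit $m$-vector tangent to the fibers. Since $\Phi_s$ preserves volume, it follows that $\J_q(u_s)=(b\sigma)^{-q}\int a_s^q$, where $a_s$ is the Jacobian of $\Phi_s$ along the fibers. By the second variation formula for the area of the great spheres $F=h^{-1}(z)$, the second derivative of $\J_q(u_s)$ at $0$ is a positive multiple of
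\begin{equation}\label{eq:second}
\int_{\Sp^n}\int_{F}\Big(|\nabla^\perp Z^\perp|^2-m|Z^\perp|^2+(q-1)(\operatorname{div}_FZ)^2\Big)\,dz\,.
\end{equation}
Here $Z^\perp$ is the component normal to $F$, and only derivatives along $F$ occur.

The fiber $F_0=\{(x,x)/\sqrt2\colon x\in\Sp^m\}$ has the constant normal space $\{(x',-x')\colon x'\in\R^n\}$. Fix a unit vector $e\in\R^n$, let $e^\top:=e-\langle e,x\rangle x$, and let $Y_0:=(e^\top,-e^\top)$. This field is orthogonal to $F_0$ and to $\partial_t$. As a map $\Sp^m\to\R^n$, $e^\top$ satisfies $|de^\top|^2=|e^\top|^2+m\langle e,x\rangle^2$, and the two summands have the same integral. Hence
\[
\int_{F_0}\big(|\nabla^\perp Y_0|^2-m|Y_0|^2\big)=(2-m)\int_{F_0}|Y_0|^2<0\,.
\]
Extend $Y_0$ smoothly near $F_0$, orthogonally to the fibers and to $\partial_t$. The corresponding integral remains negative on nearby fibers. Let $Y:=(\zeta\circ h)Y_0$, where $\zeta\not\equiv0$ is a cut-off function supported close to $h(F_0)$. Identifying vectors and $1$-forms, set
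\[
Z_k:=-d^*\big(k^{-1}\sin(kt)\,dt\wedge Y\big)=\cos(kt)\,Y-k^{-1}\sin(kt)\,d^*(dt\wedge Y)\,.
\]
This field is divergence-free. The function $t$ is constant on each fiber, and $\operatorname{div}_FY=0$. Therefore, as $k\to\infty$, the quantity \eqref{eq:second} for $Z_k$ converges to
\[
\frac12\int_{\Sp^n}\zeta(z)^2\int_F\big(|\nabla^\perp Y_0|^2-m|Y_0|^2\big)\,dz<0\,.\qedhere
\]
\end{proof}

\section{Relaxed form of the Jacobian energies}\label{sec:relaxed}

We return to an arbitrary even $n\ge2$, and approximate closed forms by pull-backs in two stages. First we make the form simple on most of the domain, and then we replace it by a map.

We work on $\Omega:=(0,1)^N$, and all cubes have sides parallel to the axes. We fix a smooth Riemannian metric on $\overline\Omega$, on which constants may depend. Norms and masses of forms on $\Omega$ refer to this metric, while $|U|$ is the Lebesgue measure of a set $U$.

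\begin{lemma}\label{lem:laminate}
Endow $\R^N$ with a constant inner product, and let $\alpha_0$ be a convex combination of finitely many simple $n$-covectors of length $\ell$. Let $U\subset\R^N$ be open and bounded, and let $\delta>0$. Then there are an $m$-form $\gamma\in C_c^\infty(U)$ and an open set $U'\subset U$ such that
\[
|U\setminus U'|<\delta\,,\qquad|\gamma|<\delta\,,\qquad|\alpha_0+d\gamma|<\ell+\delta\,,
\]
and on $U'$ the form $\alpha_0+d\gamma$ is locally constant, simple and of length $\ell$.
\end{lemma}

\begin{proof}
We may assume $\ell>0$. Write $\alpha_0=\sum_{i=1}^r\theta_i\xi_i$ with all $\theta_i>0$, and argue by induction on $r$. For $r=1$ take $\gamma=0$.

Let $r\ge2$. The factors of $\xi_1$ and of $\xi_2$ span two $n$-dimensional subspaces of a space of dimension $2n-1$. These subspaces have a covector $\nu\neq0$ in common, so
\[
\xi_1-\xi_2=\nu\wedge\gamma_0
\]
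for some $m$-covector $\gamma_0$. Both
\[
\alpha_+:=\alpha_0+\theta_2(\xi_1-\xi_2)\qquad\text{and}\qquad\alpha_-:=\alpha_0-\theta_1(\xi_1-\xi_2)
\]
are convex combinations of $r-1$ of the $\xi_i$.

Take a smooth periodic function $f$ on $\R$ with $-\theta_1\le f'\le\theta_2$, such that $f'\in\{-\theta_1,\theta_2\}$ outside two short intervals in each period. Take $\zeta\in C_c^\infty(U;[0,1])$ equal to $1$ on an open set of almost full measure in $U$. For $\gamma_1(x):=k^{-1}\zeta(x)f(k\nu(x))\gamma_0$ we have
\[
\alpha_0+d\gamma_1=\alpha_0+\zeta\,f'(k\nu(x))\,(\xi_1-\xi_2)+O(1/k)\,.
\]
Up to the error term this lies on the segment $[\alpha_-,\alpha_+]$, whose elements have length at most $\ell$. Thus, for suitable $f,\zeta$ and large $k$, we have $|\gamma_1|<\delta/3$ and $|\alpha_0+d\gamma_1|<\ell+\delta$. Moreover $\alpha_0+d\gamma_1=\alpha_\pm$ on disjoint open sets $U_\pm\subset U$ with $|U\setminus(U_+\cup U_-)|<\delta/3$. The inductive hypothesis, applied to $(\alpha_\pm,U_\pm,\delta/3)$, gives forms $\gamma_\pm$, and $\gamma:=\gamma_1+\gamma_++\gamma_-$ is as required.
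\end{proof}

\begin{lemma}\label{lem:simple}
Let $\beta\in C_c^\infty(\Omega)$ be an $m$-form, and let $L:=1+\sup\M(d\beta)$. For every $\delta\in(0,1)$ there are an $m$-form $\beta'\in C_c^\infty(\Omega)$ and finitely many disjoint closed cubes $K_i\subset\Omega$ such that:
\begin{itemize}
\item[(i)] $|\Omega\setminus\bigcup K_i|<\delta$, $\ |\beta'-\beta|<\delta$ and $|d\beta'|\le L$;
\item[(ii)] on each $K_i$ the form $d\beta'$ is constant and simple, and $|d\beta'|\le\M(d\beta)+\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Divide $\Omega$ into cubes $S$ of side $s$, with centers $x_S$. The Poincar\'e lemma gives $d\beta-d\beta(x_S)=d\gamma_S$ on $S$, with $|\gamma_S|\le Cs^2$ and $|d\gamma_S|\le Cs$. Let $\zeta_S\in C_c^\infty(S)$ be rescaled copies of a fixed cut-off function, equal to $1$ on concentric open cubes $S'$ with $|S'|=(1-\delta/3)|S|$. Then $\beta_1:=\beta-\sum\zeta_S\gamma_S$ satisfies
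\[
|\beta_1-\beta|\le Cs^2\,,\qquad|d\beta_1-d\beta|\le C_\delta s\,,\qquad d\beta_1=d\beta(x_S)\ \text{ on }S'\,.
\]
In each $S'$ apply Lemma \ref{lem:laminate} to $\alpha_0=d\beta(x_S)$, with the metric frozen at $x_S$, with $\ell=\M(\alpha_0)$ and with tolerance $\delta s^N/3$. Adding the resulting forms to $\beta_1$ defines $\beta'$. On an open set of measure greater than $1-2\delta/3$, the form $d\beta'$ is locally constant and simple, and has length $\M(d\beta(x_S))$ in the frozen metric. We fill this set, up to measure $\delta/3$, with finitely many disjoint closed cubes. The metric and $\M(d\beta)$ are uniformly continuous, so (i) and (ii) hold if $s$ is small.
\end{proof}

We now pass from forms to maps. We use two classical facts on $\pi_j(\Sp^n)$ for $n<j\le2n-2$. These groups are finite \cite{Ser}. They consist of suspensions, by Freudenthal's theorem \cite[Corollary 4.24]{Hat}, so that post-composition with a map of degree $D$ acts on them as multiplication by $D$. We let $D_*$ be the product of their orders, with $D_*=1$ for $n=2$.

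In the next statement it is essential that $C_0$ depends neither on the cubes nor on the derivatives of $d\beta$.

\begin{proposition}\label{prop:quant}
For all $L,\eta>0$ there is $C_0>0$ with the following property. Let $\beta\in C_c^\infty(\Omega)$ be an $m$-form with $|d\beta|\le L$. Let $K_i\subset\Omega$ be finitely many disjoint closed cubes, on each of which $d\beta$ equals a constant simple covector $\xi_i$. Then there are Lipschitz maps $u_k\colon\overline\Omega\to\Sp^n$, $k\in\N$, with $u_k=o$ on $\partial\Omega$, such that the forms
\[
\alpha_k:=\frac{u_k^*\omega}{D_*k^n}
\]
satisfy:
\begin{itemize}
\item[(i)] $|\alpha_k|\le C_0$ a.e.\ in $\Omega$;
\item[(ii)] $|\alpha_k|\le(1+\eta)|d\beta|$ a.e.\ in $\{x\in K_i\colon\operatorname{dist}_{\R^N}(x,\partial K_i)>1/k\}$;
\item[(iii)] $\alpha_k\to d\beta$ weakly-$*$ in $L^\infty(\Omega)$.
\end{itemize}
\end{proposition}

\begin{proof}
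We construct a map $u$ on $X:=[0,k]^N$, regarded as a complex of unit cubes, and then set $u_k(x):=u(kx)$. Let $\hat\alpha$ be the closed form on $X$ whose coefficients at $x$ are those of $d\beta$ at $x/k$. In this proof, \emph{bounded} means bounded in terms of $n,L,\eta$ and the metric only. A map on a subcomplex of $X$ is \emph{controlled} if its Lipschitz constant on each cell is bounded. We will use the following fact.
\begin{itemize}
\item[(E)] A controlled null-homotopic map from the boundary of a cell to $\Sp^n$ has a controlled extension to the cell.
\end{itemize}
Indeed, by the Arzel\`a--Ascoli theorem, the null-homotopic maps with a given Lipschitz bound have a finite $1$-net for the uniform distance. Fix a Lipschitz extension of each map in the net. Any other map is joined to one of these, in a collar, by normalized linear interpolation.

\smallskip
\emph{Step 1: The map on the cubes $K_i$.} Take a smooth map $a_0\colon\R^n/\Z^n\to\Sp^n$ of degree one with $a_0^*\omega=J_0\,dz$ and $J_0\ge0$, where $dz$ is the standard volume form. By Moser's theorem \cite{Mos}, some diffeomorphism of the torus pulls $(J_0+\eta)\,dz$ back to $(1+\eta)\,dz$. Composing $a_0$ with it, we obtain a $\Z^n$-periodic smooth map $a\colon\R^n\to\Sp^n$ with
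\begin{equation}\label{eq:a}
a^*\omega=J\,dz=dz+d\lambda\,,\qquad0\le J\le1+\eta\,.
\end{equation}
Here $\lambda$ is a smooth periodic $m$-form, which exists because $J$ has mean value one.

Since $\xi_i$ is simple, there is a linear map $A_i\colon\R^N\to\R^n$ of bounded norm with $A_i^*dz=\xi_i$. Let $G_i$ be the union of the closed $N$-cells contained in $kK_i$. It is a box, possibly empty. On the subcomplex
\[
G:=\partial X\sqcup\bigsqcup_iG_i
\]
we define $u:=o$ on $\partial X$ and $u:=a\circ A_i$ on $G_i$. As $\Sp^n$ is $(n-1)$-connected, (E) gives a controlled extension of $u$ to all cells of dimension at most $n$.

\smallskip
\emph{Step 2: Correcting the fluxes.} Let $\boldsymbol\delta$ be the cellular coboundary. Consider the bounded real $n$-cochain
\[
c(E):=\int_E(u^*\omega-\hat\alpha)\,.
\]
For an $(n+1)$-cell $E'$, Stokes' theorem gives
\begin{equation}\label{eq:degree}
\boldsymbol\delta c(E')=\deg(u|_{\partial E'})\in\Z\,.
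\end{equation}
Let $e_0$ be the bounded $m$-cochain given by integration of $A_i^*\lambda$ on the cells of $G_i$, and by $0$ on all other cells. By \eqref{eq:a}, $c-\boldsymbol\delta e_0$ vanishes on $G$. By \eqref{eq:degree}, its reduction modulo $\Z$ is a cocycle of the pair $(X,G)$.

Now $X$ is contractible, $G$ is homotopy equivalent to the disjoint union of $\Sp^{N-1}$ and finitely many points, and $0<n-1<N-1$. Hence
\[
H^n(X,G;\R/\Z)\cong H^{n-1}(G;\R/\Z)=0\,.
\]
We can therefore write
\[
c=\boldsymbol\delta(e_0+e_1)+c_1\,,
\]
where $e_1$ has values in $[0,1)$, $c_1$ has values in $\Z$, and both vanish on $G$. This identity shows that $c_1$ is bounded.

In each $n$-cell $E\not\subset G$, make $u$ constant on a central subcube, by composing with a fixed Lipschitz self-map of the cell which is the identity on its boundary. Then insert in the subcube a rotated copy of a fixed map of degree $-c_1(E)$. Only boundedly many degrees occur, so the new map, still called $u$, is controlled. With $e:=e_0+e_1$, it satisfies
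\begin{equation}\label{eq:flux}
\int_E(u^*\omega-\hat\alpha)=e(\partial E)\qquad\text{for every $n$-cell }E\,.
\end{equation}
By \eqref{eq:degree}, applied to the new map, $u$ has degree zero on the boundary of each $(n+1)$-cell. We extend it over those cells which are not in $G$ by (E).

\smallskip
\emph{Step 3: The remaining cells.} Suppose that $u$ is defined and controlled on $G$ and on the $j$-skeleton, where $n+1\le j\le N-1=2n-2$. Let $D$ be the order of $\pi_j(\Sp^n)$. Then $\psi_D\circ u$ is null-homotopic on the boundary of every $(j+1)$-cell. We replace $u$ by $\psi_D\circ u$ and extend it by (E).

After finitely many steps $u$ is defined and controlled on $X$, which gives (i), and $u=o$ on $\partial X$. By \eqref{eq:psi}, this procedure has multiplied $u^*\omega$ by $D_*$ on $G$ and on the $n$-cells. Thus $u^*\omega=D_*(J\circ A_i)\,\xi_i$ on $G_i$, which gives (ii). Moreover, by \eqref{eq:flux}, the bounded form $W:=D_*^{-1}u^*\omega-\hat\alpha$ satisfies
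\begin{equation}\label{eq:W}
\int_EW=e(\partial E)\qquad\text{for every $n$-cell }E\,.
\end{equation}

\smallskip
\emph{Step 4: Weak convergence.} Fix a set $I$ of $n$ coordinates, and let $W_I$ be the corresponding coefficient of $W$. Let $R=R'\times R''\subset X$ be a box with integer vertices, where $R'$ is its factor in the coordinates $I$. For $x''\in R''$ set
\[
f(x''):=\int_{R'\times\{x''\}}W\,.
\]
If $x''$ is a lattice point, \eqref{eq:W} gives $f(x'')=e(\partial R'\times\{x''\})=O(k^{n-1})$. Any other $x''$ is joined to a lattice point of $R''$ by a segment $\Gamma$ of length at most $\sqrt N$. By Stokes' theorem for Lipschitz maps, the integral of $W$ over $\partial(R'\times\Gamma)$ vanishes. The lateral part $\partial R'\times\Gamma$ has $n$-dimensional measure $O(k^{n-1})$, so $f=O(k^{n-1})$ on all of $R''$.

Integrating over $R''$ gives $\int_RW_I=O(k^{N-1})$, that is,
\[
\int_{R/k}(\alpha_k-d\beta)_I=O(1/k)\,.
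\]
In view of (i), the same estimate holds on every box contained in $\Omega$. Since $(\alpha_k)$ is bounded in $L^\infty$, this proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:relax}}\label{sec:proof}

\begin{proof}[Proof of \eqref{eq:relax}]
A reflection of $\Sp^N$ changes the sign of $Q$ and preserves $\J_q$, so it suffices to consider positive charges. If $Q(u)>0$, the form $Q(u)^{-1/2}u^*\omega$ is admissible for $\Lambda_q$, and it is simple. This gives the inequality in \eqref{eq:relax}. It remains to prove the asymptotic upper bound. Fix $\eps>0$.

\smallskip
\emph{Step 1: Localization.} Take a smooth form $\beta$ with $Q(d\beta)=1$ and $\int\M(d\beta)^q<\Lambda_q+\eps$. Near a point $x_0$, the Poincar\'e lemma provides a primitive of $d\beta$ which vanishes at $x_0$. It differs from $\beta$ by a form which is exact near $x_0$. So, after subtracting a globally exact form, we may assume that $\beta(x_0)=0$.

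Cutting off $\beta$ in a ball of radius $r$ about $x_0$ then changes $d\beta$ only in that ball, and by an amount bounded independently of $r$. Taking $r$ small and renormalizing, we may assume in addition that $\beta$ vanishes near $x_0$. We identify $\Sp^N\setminus\{x_0\}$ with $\R^N$ in such a way that $\beta\in C_c^\infty(\Omega)$, and we give $\overline\Omega$ the round metric. All integrals below refer to this metric.

\smallskip
\emph{Step 2: A sequence of almost optimal maps.} Let $L:=1+\sup\M(d\beta)$ and $\eta>0$, and let $C_0$ be the constant of Proposition \ref{prop:quant}. For $\delta\in(0,1)$, take $\beta'$ and the cubes $K_i$ from Lemma \ref{lem:simple}, and apply Proposition \ref{prop:quant} to $\beta'$. We extend the resulting maps $u_k$ by $o$, and the forms $\alpha_k$ by $0$, to $\Sp^N$. Then
\[
\limsup_{k\to\infty}\int_{\Sp^N}|\alpha_k|^q\le(1+\eta)^q\int_\Omega\big(\M(d\beta)+\delta\big)^q+C\,C_0^q\,\delta\,,
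\]
where $C$ depends only on the metric. By Lemma \ref{lem:spec}(i), $Q(\alpha_k)\to Q(d\beta')$, and by \eqref{eq:sym},
\[
|Q(d\beta')-1|=\Big|\int_{\Sp^N}(\beta'-\beta)\wedge(d\beta'+d\beta)\Big|\le CL\delta\,.
\]
Recall that $C_0$ does not depend on $\delta$. Choosing first $\eta$ and then $\delta$ small, we obtain, for some $\theta>0$,
\begin{equation}\label{eq:uk}
\lim_{k\to\infty}\frac{Q(u_k)}{k^{2n}}=\theta\,,\qquad
\limsup_{k\to\infty}\frac{\J_q(u_k)}{Q(u_k)^{q/2}}=\limsup_{k\to\infty}\frac{\int|\alpha_k|^q}{Q(\alpha_k)^{q/2}}\le\Lambda_q+2\eps\,.
\end{equation}

\smallskip
\emph{Step 3: Reaching every homotopy class.} The homomorphism $Q\colon\pi_N(\Sp^n)\to\Z$ is nonzero \cite[Section 4.B]{Hat} and has finite kernel \cite{Ser}. Fix a value $Q_0>0$ of it, and five disjoint closed balls $B_1,\dots,B_5$ outside $\overline\Omega$. For $i\le4$, fix a Lipschitz map $v_i$ with $Q(v_i)=Q_0$ which equals $o$ outside $B_i$. For each of the finitely many classes with $0\le Q<Q_0$, fix a Lipschitz representative which equals $o$ outside $B_5$.

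Given $\mathfrak a$ with $Q(\mathfrak a)$ large, let $k$ be the largest integer with $Q(u_k)\le Q(\mathfrak a)$. By \eqref{eq:uk}, as $Q(\mathfrak a)\to\infty$ we have $k\to\infty$ and $Q(\mathfrak a)-Q(u_k)=o(Q(\mathfrak a))$. By Lagrange's four-square theorem,
\[
Q(\mathfrak a)-Q(u_k)=Q_0\,(D_1^2+D_2^2+D_3^2+D_4^2)+Q_1\,,\qquad0\le Q_1<Q_0\,,
\]
with integers $0\le D_i=o(Q(\mathfrak a)^{1/2})$.

In each $B_i$ with $i\le4$ and $D_i\ne0$, replace $u_k$ by $\psi_{D_i}\circ v_i$. The resulting map has Hopf invariant $Q(\mathfrak a)-Q_1$. Inserting one of the fixed representatives in $B_5$ therefore produces a map in the class $\mathfrak a$. By \eqref{eq:psi} and \eqref{eq:uk},
\[
I_q(\mathfrak a)\le\J_q(u_k)+C\sum_{i=1}^4D_i^q+C\le\big(\Lambda_q+2\eps+o(1)\big)\,Q(\mathfrak a)^{q/2}\,.
\]
Since $\eps$ is arbitrary, \eqref{eq:relax} follows.
\end{proof}

\begin{remark}
For positive charges the above proof does not use that the metric on $\Sp^N$ is round, since Lemma \ref{lem:spec}(i) does not depend on the metric. For $n=2$ the mass is the Euclidean norm. Hence, on every Riemannian $3$-sphere, $I_2(\mathfrak a)/Q(\mathfrak a)$ converges to the first positive eigenvalue of the curl operator as $Q(\mathfrak a)\to+\infty$.
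\end{remark}

\begin{proof}[Completion of the proof of Theorem \ref{thm:relax}]
Let $n\ge4$. We begin with the upper bounds in \eqref{eq:two-sided}. Let $\varpi_1,\varpi_2$ be the pull-backs of $\varpi$ by $y_1,y_2$. For $v\in\mathcal V$ and $V(t):=\int_0^tv$, the forms
\[
\beta_\pm:=(V-1)\,\varpi_1\pm V\varpi_2
\]
are smooth on $\Sp^N$, because $V=0$ near $t=0$ and $V=1$ near $t=\pi/2$. As $m$ is odd,
\[
d\beta_\pm=v\,dt\wedge(\varpi_1\pm\varpi_2)\,,\qquad\beta_\pm\wedge d\beta_\pm=\pm\,v\,dt\wedge\varpi_1\wedge\varpi_2\,.
\]
So $Q(d\beta_\pm)=1$ for one choice of sign. Also, $d\beta_\pm$ is a sum of two simple forms, which gives $\M(d\beta_\pm)\le\sigma^{-1}v\varphi$. Hence
\[
\Lambda_2\le\int_0^{\pi/2}v^2\varphi^2(\sin t\cos t)^m\,dt\,,
\]
and we conclude by Lemma \ref{lem:1d}(ii).

For the lower bound, Lemma \ref{lem:spec}(ii) and \eqref{eq:mass-eq} give $\Lambda_2\ge n$. Suppose that $\Lambda_2=n$, and let $(\alpha_j)$ be a minimizing sequence. Then $\int|\alpha_j|^2\to n$, so $\alpha_j-P\alpha_j\to0$ in $L^2$ by Lemma \ref{lem:spec}(ii). Since $P$ has finite rank, a subsequence converges strongly in $L^2$ to a smooth form $\alpha$ with
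\[
d*\alpha=n\alpha\,,\qquad\int_{\Sp^N}\M(\alpha)^2=\int_{\Sp^N}|\alpha|^2=n\,.
\]
By \eqref{eq:mass-eq}, $\alpha$ is simple everywhere, and so is $*\alpha$. Near a point where $\alpha\ne0$ we can thus write $*\alpha=\vartheta_1\wedge\dots\wedge\vartheta_m$ with smooth $1$-forms $\vartheta_i$. As $m\ge2$, each term in the Leibniz expansion of $d*\alpha$ contains an undifferentiated factor $\vartheta_i$. Therefore
\[
0=(*\alpha)\wedge d*\alpha=n\,(*\alpha)\wedge\alpha
\]
near that point, which is impossible where $\alpha\neq0$. This proves $\Lambda_2>n$.
\end{proof}

\end{document}
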